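\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\bco}{\operatorname{bc}^\circ}
\newtheorem{observation}{Observation}
\let\doendproof\endproof
\def\endproof{\hfill\qed\doendproof}

\begin{document}

\title{Circular Bundled Crossings without Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  A bundled crossing is a grid of crossings formed by two groups of
  parallel edges.  Chaplick, van Dijk, Kryven, Park, Ravsky, and Wolff
  showed that, for fixed~$k$, a simple circular layout with at most $k$
  bundled crossings can be found in linear time if one exists.  They
  lift the drawing to a surface and control the resulting regions with
  obstructions to pseudolinearity.  We give a short proof that never
  leaves the disk.  We group the edges according to which edges cross
  them, and cut the circle at the two outermost edges of each group.
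  What remains is a bounded number of planarity conditions, which
  Courcelle's theorem can handle.
\end{abstract}

\section{Introduction}

A drawing with many crossings can still be easy to read if its edges run
in a few groups of parallel curves.  This is the idea behind edge
bundling, which goes back to Holten~\cite{holten}.  It suggests counting
a crossing of two such groups only once, as a \emph{bundled crossing}.
We study the minimization of this count when the vertices have to lie on
a circle, in an order that we are free to choose.

\paragraph{Related Work.}
Fink et al.~\cite{fink} studied how to group the crossings of a given
drawing into few bundled crossings; Arroyo and Felsner~\cite{af}
improved their approximation factor for circular drawings.  Alam et
al.~\cite{alam} let the drawing vary.  For circular layouts with a
prescribed vertex order, they obtained a fixed-parameter (FPT) algorithm
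by removing uncrossed and parallel edges and solving the rest by brute
force.  They asked whether the problem is still FPT when the order is
free.

Chaplick et al.~\cite{chaplick} showed that it is; to our knowledge,
theirs is the only proof so far.  They attach a handle at each bundled
crossing and cut the resulting surface along the edges that bound the
bundles.  Using obstructions to pseudolinearity due to Arroyo et
al.~\cite{abr}, they show that the regions obtained are disks.  Then,
following Bannister and Eppstein~\cite{be}, they apply Courcelle's
theorem, with a logical transduction for each region.  The recent
framework of Colin de Verdi\`ere and Hlin\v{e}n\'y~\cite{cdvh} covers
many variants of the crossing number.  It needs a bound on the number of
individual crossings, however, and a single bundled crossing can contain
arbitrarily many.

\paragraph{Notation and Definitions.}
Graphs have no loops or multiple edges.  A \emph{circular drawing} puts
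the vertices on the boundary of a disk and routes the edges through its
interior.  Away from the vertices, edges meet only in proper crossings,
two at a time.  The drawing is \emph{simple} if no edge meets itself and
any two edges have at most one common point, be it an endpoint or a
crossing.

\begin{definition}[Bundled Crossing~\cite{alam,chaplick}]
  A set $B$ of crossings is a \emph{bundled crossing} if it forms a grid
  in the following sense.  There are two nonempty sets of edge pieces,
  the \emph{bundles}, each consisting of pairwise disjoint pieces.  Every
  piece of one bundle crosses every piece of the other exactly once, and
  $B$ consists of these crossings.  The closed region bounded by the
  outermost pieces, which may degenerate to an arc or a point, contains
  nothing else of the drawing.
\end{definition}

A drawing \emph{has at most $k$ bundled crossings} if its crossings can
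be partitioned into at most $k$ such sets.  The smallest $k$ for which
$G$ has a simple circular drawing of this kind is denoted by $\bco(G)$.
Deleting or repeating a row or column of a grid leaves a grid, or
nothing.  This gives the following fact, which is also used
in~\cite{alam}.

\begin{observation}\label{obs:copies}
  The number of bundled crossings does not grow if an edge is deleted,
  or replaced by several parallel curves that run close to it.
\end{observation}

An \emph{order} of $G$ is a linear order of $V(G)$.  We obtain one from a
circular drawing by reading the circle clockwise from an arbitrary point.
Edges $uv$ and $xy$ \emph{cross in the order} if, up to renaming,
$u<x<v<y$.  Since each edge splits the disk in two, the edges that cross
in a simple circular drawing are exactly those that cross in its order.
An order without crossing edges is \emph{crossing-free}; a graph that has
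one is outerplanar.

\paragraph{Our Contribution.}
We give a simpler proof of the main result of Chaplick et al.

\begin{theorem}[\cite{chaplick}]\label{thm:main}
  For some computable function~$f$, there is an algorithm that takes an
  $n$-vertex graph $G$ and an integer~$k$, runs in $O(f(k)\,n)$ time, and
  decides whether $\bco(G)\le k$.  If so, it also returns a simple
  circular drawing of $G$ with at most $k$ bundled crossings.
\end{theorem}

The key step is Lemma~\ref{lem:cut}.  Call two edges \emph{twins} if the
same edges cross them.  There are at most $4^k$ classes of twins, and no
edge that starts strictly between the outermost edges of a class can
cross either of them.  This remark replaces the surface, the analysis of
its regions, and the pseudolinearity obstructions.  We also need no
transductions.

We keep several ideas from earlier work.  The use of Courcelle's theorem
follows~\cite{be,chaplick}.  The wheel in Lemma~\ref{lem:wheel} is a
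variant of the hub and boundary vertices of~\cite{chaplick}.  Routing many
edges along one edge of a small instance, which is solved by brute force,
follows~\cite{alam}.  The number of twin classes is essentially the
neighborhood diversity~\cite{lampis} of the crossing graph.  We use no
result about bundled crossings without proving it.

\section{An FPT Algorithm for Computing $\bco(G)$}

We first show that, under a simple condition, intervals of the circle can
be contracted without changing the number of bundled crossings.  Then we
cut the circle into a bounded number of such intervals.  Finally, we
search for the intervals with the constructive form of Courcelle's
theorem.  Recall that the logic MSO$_2$ speaks about incidence and
membership, and quantifies over vertices, edges, and sets of either.

\begin{theorem}[\cite{courcelle,ffg}; see also~\cite{grohe}]
  \label{thm:courcelle}
  Let $\varphi(X_1,\dots,X_s)$ be an MSO$_2$ formula, and let $H$ be a
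  graph of treewidth at most~$w$, possibly with vertex labels to which
  $\varphi$ can refer.  One can find sets that satisfy $\varphi$ in~$H$,
  or report that there are none, in time $f_0(|\varphi|,w)\cdot|V(H)|$,
  where $f_0$ is a computable function.
\end{theorem}

From now on, let $k\ge 0$, $r=4^{k+1}$, and $s=2r+1$.  A \emph{partition}
of $G$ is a sequence $P=(V_1,\dots,V_s)$ of disjoint, possibly empty
\emph{parts} whose union is $V(G)$.  An order \emph{respects} $P$ if it
lists $V_1$ first, then $V_2$, and so on.  The \emph{quotient} $G/P$ is
the graph on $\{1,\dots,s\}$ in which distinct $i$ and $j$ are adjacent if
and only if some edge of $G$ joins $V_i$ and~$V_j$.

\subsection{Contracting Intervals of the Circle}

A \emph{template} is a graph on $\{1,\dots,s\}$ that has a simple circular
drawing with order $1,\dots,s$ and at most $k$ bundled crossings.  All
templates, with one such drawing each, can be listed in time that depends
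only on~$k$.  Indeed, adding the circle to a simple drawing on $s$
vertices and turning the crossings into vertices gives a connected plane
graph of size $O(s^4)$.  We try all these plane graphs and all partitions
of their crossings into at most $k$ sets, and check whether the sets are
grids.

\begin{lemma}\label{lem:quotient}
  Let $\pi$ be an order of $G$ that respects a partition~$P$, and suppose
  that
  \begin{equation}\tag{$\star$}
    \text{two edges with endpoints in a common part never cross in }\pi.
  \end{equation}
  Then $G$ has a simple circular drawing with order $\pi$ and at most $k$
  bundled crossings if and only if $G/P$ is a template.
\end{lemma}

\begin{proof}
  Choose disjoint closed arcs $a_1,\dots,a_s$ along the circle such that
  the vertices on $a_i$ are those of~$V_i$ and no arc ends at a vertex.

  Given a drawing of~$G$, keep one edge between $V_i$ and $V_j$ for each
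  edge $ij$ of $G/P$, and delete all other edges.  Then contract each arc
  $a_i$ to a point.  This yields a circular drawing of $G/P$.  It is
  simple because, by~($\star$), edges that now share an endpoint do not
  cross.  By Observation~\ref{obs:copies}, it has at most $k$ bundled
  crossings.

  Conversely, let $D$ be a drawing that shows $G/P$ to be a template.
  Remove a small half-disk around each vertex of~$D$.  Replace each edge
  $ij$ by a narrow ribbon of parallel strands, one for each edge of $G$
  between $V_i$ and~$V_j$.  By Observation~\ref{obs:copies}, the strands
  form at most $k$ bundled crossings.

  To fill the half-disks, draw $G$ with straight edges in the
  order~$\pi$, and let $K_i$ be the cap that is cut off by the chord
  $c_i$ joining the ends of~$a_i$.  Only edges with an endpoint in $V_i$
  meet~$K_i$, and by~($\star$) no two of them cross anywhere.  Hence
  those that leave $K_i$ meet $c_i$ in the order of their other
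  endpoints.  So they come grouped by the part $V_j$ where they end, and
  the groups are ordered like the edges $ij$ at vertex $i$ in the simple
  drawing~$D$.  Moreover, the edges between $V_i$ and $V_j$ have the same
  left-to-right order at $c_i$ and at~$c_j$, just as the strands of a
  ribbon do.  Thus, if we glue each cap $K_i$ in place of the half-disk
  at~$i$, every strand joins the two ends of one edge of~$G$.

  We obtain a circular drawing of $G$ with order~$\pi$ and no crossings
  in the caps.  Two of its edges cross only if their ribbons cross.  In
  that case they cross once and have their endpoints in four different
  parts, since $D$ is simple.  So the new drawing is simple, too.
\end{proof}

\subsection{Cutting the Circle at Outermost Twins}

We call a part $V_i$ \emph{odd} or \emph{even} according to the parity
of~$i$.  A \emph{cluster} of $G/P$ is a connected component of the
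subgraph induced by the odd numbers.  For a cluster~$C$, let
$V_C=\bigcup_{i\in C}V_i$.  Let $G_C$ be the spanning subgraph of $G$
whose edges are those with at least one endpoint in~$V_C$.

\begin{lemma}\label{lem:cut}
  Let $\pi$ be the order of a simple circular drawing of $G$ with at most
  $k$ bundled crossings.  Then $\pi$ respects a partition $P$ such that
  every even part has at most one vertex and $\pi$ is crossing-free
  for~$G_C$, for every cluster $C$ of $G/P$.
\end{lemma}

\begin{proof}
  View each of the at most $2k$ bundles as a set of edges.  The set of
  edges that cross an edge $e$ is the union of the bundles that lie
  opposite to a bundle containing~$e$.  There are at most $2^{2k}$ unions
  of bundles, so there are at most $4^k$ classes of twins.

  Consider a class $T$ of crossed edges, and an edge $g$ that crosses
  them; think of $g$ as horizontal (Fig.~\ref{fig:twins}).  Twins do not
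  cross each other, as no edge crosses itself.  We can therefore list $T$
  from left to right as $u_1v_1,\dots,u_tv_t$, with the $u_j$ above $g$
  and the $v_j$ below~$g$.  Consecutive edges may share an endpoint.
  \emph{Mark} the vertices $u_1$, $v_1$, $u_t$, and~$v_t$.  The rest of
  the circle consists of the open arc $L$ to the left of $u_1v_1$, the
  open arc $R$ to the right of $u_tv_t$, and the union $Z$ of two
  (possibly empty) open arcs, one from $u_1$ to $u_t$ and one from $v_1$
  to~$v_t$.

  An edge with an endpoint in $Z$ crosses $u_1v_1$ if and only if its
  other endpoint is in~$L$.  It crosses $u_tv_t$ if and only if its other
  endpoint is in~$R$.  It cannot do both, and it crosses either all edges
  of $T$ or none.  So it does neither:
  \begin{equation}\label{eq:zone}
    \parbox{.82\linewidth}{an edge with an endpoint in $Z$ crosses no
    edge of~$T$, and its other endpoint lies in $Z$ or is marked.}
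  \end{equation}

  Do this for every class of crossed edges, which marks at most $r$
  vertices.  Going along~$\pi$, let the marked vertices be the even
  parts, and let the (possibly empty) runs of unmarked vertices before,
  between, and after them be the odd parts.  Append empty parts until
  there are~$s$.  This defines~$P$.

  Suppose that two edges $e$ and $e'$ of some $G_C$ cross.  Let $T$ be
  the class of~$e$, and let $Z$ be as above.  The edge $e$ has an
  endpoint in~$V_C$.  This endpoint is unmarked, so it lies in~$Z$.  Every
  odd part lies inside $Z$ or outside~$Z$, because the arcs of $Z$ end at
  marked vertices.  By~\eqref{eq:zone}, no edge joins an odd part inside
  $Z$ to one outside.  Since $C$ is connected, $V_C\subseteq Z$.  But then
  $e'$ has an endpoint in $Z$ and crosses $e\in T$,
  contradicting~\eqref{eq:zone}.
\end{proof}

\begin{figure}[tb]
  \centering
  \begin{tikzpicture}[scale=1.3]
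    \draw[gray] (0,0) circle (1);
    \draw[line width=2pt] (60:1) arc (60:120:1) (240:1) arc (240:300:1);
    \draw[dashed] (180:1) -- (0:1) node[pos=.12,above] {$g$};
    \draw (120:1)--(240:1) (120:1)--(265:1) (85:1)--(280:1)
          (60:1)--(300:1);
    \foreach \a/\l in {120/u_1,240/v_1,60/u_t,300/v_t}
      {\fill (\a:1) circle (1.8pt); \node at (\a:1.24) {$\l$};}
    \node at (90:1.2) {$Z$};  \node at (270:1.2) {$Z$};
    \node at (160:1.2) {$L$}; \node at (20:1.2) {$R$};
  \end{tikzpicture}
  \caption{A class of twins with its four marked vertices}
  \label{fig:twins}
\end{figure}

The two lemmas give a characterization that no longer mentions a drawing
of~$G$.

\begin{lemma}\label{lem:char}
  We have $\bco(G)\le k$ if and only if $G$ has a partition $P$ with the
  following properties.
  \begin{enumerate}
  \item Every even part has at most one vertex.\label{p:even}
  \item The quotient $G/P$ is a template.\label{p:template}
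  \item For every cluster $C$ of $G/P$, the graph $G_C$ has a
    crossing-free order $\pi_C$ that respects~$P$.\label{p:free}
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose that Property~\ref{p:even} holds and that a single order $\pi$
  respecting $P$ is crossing-free for all graphs~$G_C$.  Then ($\star$)
  holds: two edges that meet the same even part share a vertex, and two
  edges that meet the same odd part belong to the same~$G_C$.

  If $\bco(G)\le k$, Lemma~\ref{lem:cut} provides such $P$ and~$\pi$.
  They give Properties~\ref{p:even} and~\ref{p:free}, and
  Lemma~\ref{lem:quotient} gives Property~\ref{p:template}.

  Conversely, let $P$ have the three properties.  Let $\pi$ be the order
  that respects $P$ and sorts each odd part $V_i$ as $\pi_C$ does, where
  $C$ is the cluster containing~$i$.  Every endpoint of an edge of $G_C$
  lies in $V_C$ or is the only vertex of an even part.  So $\pi$ and
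  $\pi_C$ agree on these endpoints, and $\pi$ is crossing-free for~$G_C$.
  Hence ($\star$) holds, and Lemma~\ref{lem:quotient} yields the drawing.
\end{proof}

\subsection{Recognizing the Partition}

It remains to turn Property~\ref{p:free} into a planarity condition.  Let
$W$ be the wheel with hub $h$ and rim $x_1,\dots,x_s$.  For a graph $H$
with a partition~$P$, let $H^P$ be obtained from the disjoint union of
$H$ and $W$ by joining each $x_i$ to all vertices of~$V_i$.

\begin{lemma}\label{lem:wheel}
  The graph $H$ has a crossing-free order that respects $P$ if and only if
  $H^P$ is planar.  Such an order can be read off from a planar embedding
  of $H^P$ in linear time.
\end{lemma}

\begin{proof}
  Given the order, draw $H$ without crossings in a disk.  Put each $x_i$
  just outside the disk, next to~$V_i$, and join it to~$V_i$.  Draw the
  rim around all this, and put $h$ outside the rim.

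  Conversely, take a planar embedding of~$H^P$.  As $W$ is 3-connected,
  the spokes leave $h$ in the order of the rim, clockwise without loss of
  generality.  Delete the rim edges and contract the spokes into~$h$.  Now
  $h$ is joined to each vertex of $H$ by one edge, and the cyclic order of
  these edges lists $V_1,\dots,V_s$ one after the other.  This is an order
  of $H$ that respects~$P$.  If it had edges $uv$ and $yz$ with $u<y<v<z$,
  then $y$ and $z$ would lie on different sides of the cycle $huv$, and
  the edge $yz$ could not be embedded.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
  Suppose that $G$ has a partition as in Lemma~\ref{lem:char}.  Deleting
  the at most $r$ vertices of the even parts leaves the disjoint union of
  the graphs $G[V_C]$.  These are outerplanar by Property~\ref{p:free}, so
  they have treewidth at most~2.  Hence $G$ has treewidth at most
  $r+2\le s$, and in particular at most $sn$ edges.  We reject $G$ if it
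  has more edges, or if Bodlaender's linear-time algorithm~\cite{bod}
  reports that its treewidth exceeds~$s$.

  Otherwise, let $G^+$ be obtained from the disjoint union of $G$ and $W$
  by joining every $x_i$ to \emph{all} vertices of~$G$.  Give each vertex
  of $W$ its own label.  The treewidth of $G^+$ is at most $2s+1$.  For
  each template~$Q$, we write an MSO$_2$ formula
  $\varphi_Q(V_1,\dots,V_s)$ about $G^+$ which states that
  \begin{itemize}
  \item $P=(V_1,\dots,V_s)$ partitions the unlabeled vertices, and
    $|V_i|\le1$ for even~$i$;
  \item for all $i\ne j$, some edge joins $V_i$ and $V_j$ if and only if
    $ij\in E(Q)$; and
  \item for each cluster $C$ of~$Q$, the graph $(G_C)^P$ is planar.
  \end{itemize}
  The first two conditions are immediate to express.  For the third, note
  that $(G_C)^P$ is a subgraph of $G^+$ whose edge set is definable from
  $V_1,\dots,V_s$.  It consists of the edges of~$W$, the edges $x_iv$ with
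  $v\in V_i$, and the edges of $G$ that meet $V_C$.  The formula says that
  this edge set contains no subdivision of $K_5$ or~$K_{3,3}$, which is
  the usual way to express planarity in MSO$_2$~\cite{grohe}.

  By Lemmas~\ref{lem:char} and~\ref{lem:wheel}, we have $\bco(G)\le k$ if
  and only if some $\varphi_Q$ can be satisfied in~$G^+$.  The templates
  and their formulas are computable from $k$ alone.  So
  Theorem~\ref{thm:courcelle} decides this in $O(f(k)\,n)$ time, and in
  the positive case it returns a partition~$P$.

  To compute the drawing, we embed each of the at most $s$ graphs
  $(G_C)^P$ in linear time~\cite{ht}, read off the orders $\pi_C$ by
  Lemma~\ref{lem:wheel}, and combine them into $\pi$ as in
  Lemma~\ref{lem:char}.  Bucket sort then gives, for each edge $ij$
  of~$Q$, the left-to-right list of the edges between $V_i$ and~$V_j$.
  We return~$\pi$, these lists, and the stored drawing of $Q$ with its
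  bundled crossings.  By the proof of Lemma~\ref{lem:quotient}, this
  specifies the route of every edge of~$G$, and each bundle is a
  concatenation of some of the lists.  (The individual crossings stay
  implicit, as there may be quadratically many.)  All of this takes
  $O(f(k)\,n)$ time.
\end{proof}

\section{Open Problems}

We have not tried to keep $f$ small.  For example, our treewidth bound is
exponential in~$k$, whereas Chaplick et al.~\cite{chaplick} obtain
$8k+2$.  The main cost in both proofs is Courcelle's theorem.  Can the
partition of Lemma~\ref{lem:char} be found directly, say in
$2^{k^{O(1)}}n$ time?  Chaplick et al.\ also ask for an FPT algorithm for
simple drawings that need not be circular.  Our argument does not answer
this, since Lemma~\ref{lem:cut} relies on every edge splitting the disk.

\end{document}
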